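\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newcommand{\Rh}{R_{\mathrm{hor}}}
\newcommand{\Ro}{R_{\mathrm{out}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\mathscr{S}}

\title[Uniform Quantitative Mode Stability]{Uniform Quantitative Mode Stability for the Wave Equation on the Kerr Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an explicit lower bound for the Wronskian of the separated wave equation on Kerr, uniformly over all real frequencies and over the closed range $|a|\leq M$. Its degeneration at extremality is sharp. We also prove that superradiant scattering increases the energy of a scalar mode by a fraction less than $\frac15e^{-\pi(2-\sqrt3)(l-1)}$, and that this exponential rate is optimal. As an application, we bound the energy fluxes of the scattering problem with the optimal dependence on the surface gravity.
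\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A rotating black hole can give up energy to a wave. For this reason, conservation of energy does not prevent the wave equation $\Box_g\psi=0$ on Kerr from having outgoing solutions which grow exponentially or oscillate forever. Whiting \cite{Wh} excluded the growing ones. Shlapentokh-Rothman \cite{SR} excluded the oscillating ones, and did so quantitatively: on a fixed sub-extremal background, he bounded the inverse of the Wronskian $W$ of the radial equation on any compact set of frequencies with $\omega\neq0$. This bound is an ingredient in the proof of decay for $|a|<M$ by Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS1}.

The estimate of \cite{SR} does not say how small $W$ can become when the frequency is large, when $\omega\to0$, or when $|a|\to M$. These limits decide how much energy a wave can extract from a Kerr black hole. In this paper we prove a single lower bound for $|W|$, with a numerical constant, which covers all of them at once and remains valid at $|a|=M$. The proof uses no integral transformation.

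\subsection{The Spacetime}
Let $M>0$ and $|a|\leq M$, and put
\[\eps:=\sqrt{M^2-a^2},\qquad r_\pm:=M\pm\eps,\qquad \Delta:=(r-r_+)(r-r_-).\]
With $\rho^2:=r^2+a^2\cos^2\theta$, the Kerr metric on $\{r>r_+\}$ is
\[g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2.\]
We have $r_+^2+a^2=2Mr_+$. The angular velocity and the surface gravity of the horizon are
\[\Omega:=\frac{a}{2Mr_+},\qquad \kappa:=\frac{\eps}{2Mr_+}.\]

\subsection{The Separated Equation and the Wronskian}
Following Carter \cite{Ca}, consider solutions $\psi=e^{-i\omega t}e^{im\phi}S_{\omega ml}(\theta)R(r)$ with $\omega\in\mathbb R$, $m\in\mathbb Z$ and $l\in\mathbb Z_{\geq|m|}$. Here $S_{\omega ml}$ is the oblate spheroidal harmonic, which solves
\begin{equation}\label{angular}
-\frac1{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)+\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2S=LS.
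\end{equation}
The eigenvalues $L\geq0$ are labeled in increasing order by $l=|m|,|m|+1,\dots$. In the notation of \cite{SR}, $L=\lambda_{\omega ml}+a^2\omega^2-2am\omega$. Set
\[\omega_0:=\omega-m\Omega,\qquad K(r):=(r^2+a^2)\omega-am,\qquad K_+:=K(r_+)=2Mr_+\omega_0.\]
\emph{A prime will denote $d/dr$, and a dot will denote $\Delta\,d/dr$.} The radial equation is
\begin{equation}\label{radial}
\ddot R+UR=0,\qquad U:=K^2-L\Delta.
\end{equation}

\begin{defi}
A real frequency triple $(\omega,m,l)$ is \emph{allowed} if $\omega\neq0$ and, in the case $|a|=M$, also $\omega_0\neq0$. It is \emph{superradiant} if $\omega\omega_0<0$.
\end{defi}

\begin{defi}\label{jost}
For an allowed triple, let $\Theta$ be a real primitive of $K/\Delta$. Let $\Rh$ and $\Ro$ be the solutions of \eqref{radial} such that
\begin{enumerate}
\item $\Rh=e^{-i\Theta}f$, where $f\in C^\infty([r_+,\infty))$ and $f(r_+)=(2Mr_+)^{-1/2}$;
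\item $\Ro=e^{i\Theta}r^{-1}(1+O(r^{-1}))$ as $r\to\infty$.
\end{enumerate}
Writing $[R_1,R_2]:=\dot R_1R_2-\dot R_2R_1$, we define $W(\omega,m,l):=[\Ro,\Rh]$.
\end{defi}
The existence of these solutions is recalled in appendix \ref{appODE}. After multiplication by $(r^2+a^2)^{1/2}$ they agree, up to constant phases, with the functions $u_{\mathrm{hor}}$ and $u_{\mathrm{out}}$ of \cite{SR}. Thus $|W|$ is exactly the quantity studied there, and it vanishes precisely when there is a real mode solution.

If $\Rh=A_-\overline{\Ro}+A_+\Ro$, the \emph{amplification factor} is
\begin{equation}\label{Zdef}
Z:=\frac{|A_+|^2}{|A_-|^2}-1=-\frac{4\omega\omega_0}{|W|^2};
\end{equation}
the equality follows from \eqref{flux} below. It is the relative gain in energy of a wave sent in from infinity.

\subsection{Earlier Mode Stability Statements}
Theorem 1.4 of \cite{SR} states that, for $|a|<M$,
\begin{equation}\label{old}
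|\omega|+|\omega|^{-1}+|m|+l\leq C\quad\Longrightarrow\quad |W^{-1}|\leq G(C,a,M),
\end{equation}
with a function $G$ that is computable in principle. Civin \cite{Ci} extended this to Kerr--Newman. Andersson, Ma, Paganini and Whiting \cite{AMPW} proved mode stability on the real axis for the Teukolsky equation. Teixeira da Costa \cite{TdC} proved the quantitative statement for that equation and included $|a|=M$. Her bound is on compact frequency sets which avoid $\omega=0$ and, at extremality, the threshold $\omega_0=0$.

For each fixed $|a|<M$, Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS2} combined \eqref{old} with the estimates of \cite{DRS1} to bound the reflection and transmission coefficients over all frequencies. Their constant depends on $a$ and $M$ and is not given numerically. More recently, again for $|a|<M$, Petersen and Vasy \cite{PV} replaced Whiting's transformation by the Fourier transform, and He and Klainerman \cite{HK} used a physical space version of it to estimate the horizon flux at all frequencies. Gajic has analyzed frequencies near the threshold on extremal Kerr for bounded $m$ \cite{Ga1}, and has proved estimates uniform in $\kappa$ for charged fields on near-extremal Reissner--Nordstr\"om \cite{Ga2}.

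In the physics literature, the size of $Z$ has been studied by matched asymptotics since Starobinsky \cite{St}, and numerical work puts its maximum at about $0.4\%$; see the review \cite{BCP}. Frequency-dependent bounds on greybody factors are given in \cite{BNV}. We know of no earlier proof that $Z$ is bounded uniformly over all frequencies and all $|a|\leq M$.

\subsection{Statement of Results}
Our main result is the following.

\begin{theo}[Uniform Quantitative Mode Stability]\label{main}
For every $|a|\leq M$ and every allowed $(\omega,m,l)$,
\[|W|^2\geq 10^{-3}\Big(|\omega|+\frac{l+1}{M}\Big)\Big(|\omega-m\Omega|+(l+1)\kappa\Big).\]
\end{theo}
In particular, \eqref{old} holds with $G=32\sqrt{M/\kappa}$, which does not depend on $C$ at all.

For superradiant frequencies we have a finer estimate in terms of the \emph{barrier integral}
\[\act:=\int_{\{r>r_+,\ U<0\}}\sqrt{-U}\,\frac{dr}{\Delta}.\]

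\begin{theo}[A Universal Bound on Superradiance]\label{super}
For every $|a|\leq M$ and every superradiant $(\omega,m,l)$, we have $W\neq0$ and
\[Z\leq\frac1{\sinh^2\act}<\frac15\,e^{-\pi(2-\sqrt3)(l-1)}.\]
\end{theo}
The WKB approximation predicts $Z\approx e^{-2\act}$ for large $\act$. The first inequality turns this into a bound, with no error term, at every superradiant frequency.

The constants $10^{-3}$ and $\frac15$ are not optimal. The behavior at extremality and the exponential rate are.

\begin{theo}[Sharpness]\label{sharp}\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that, for allowed triples with $l=m=2$ and $(a/M,M\omega)$ sufficiently close to $(1,1)$,
\[|W|^2\leq CM^{-1}\big(|\omega-m\Omega|+\kappa\big).\]
Hence $\sup_{\omega,m,l}|W^{-1}|$ is comparable to $\sqrt{M/\kappa}$ as $|a|\to M$.
\item If $Z_l$ is the supremum of $Z$ over $a$, $\omega$ and $m$ for fixed $l$, then
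\[\lim_{l\to\infty}l^{-1}\log Z_l=-\pi(2-\sqrt3).\]
\end{enumerate}
\end{theo}

Our application concerns scattering. Suppose that for almost every $(\omega,m,l)$ we are given a solution of \eqref{radial},
\begin{equation}\label{amplitudes}
R=A_-\overline{\Ro}+A_+\Ro=B_-\overline{\Rh}+B_+\Rh,
\end{equation}
with measurable coefficients. Define
\[E_{\mathcal I^\pm}:=\int_{\mathbb R}\sum_{m,l}\omega^2|A_\pm|^2\,d\omega,\qquad E_{\mathcal H^\pm}:=\int_{\mathbb R}\sum_{m,l}\omega_0^2|B_\pm|^2\,d\omega.\]
These are the Fourier space expressions for the $\partial_t$-energy flux through future and past null infinity, and for the $(\partial_t+\Omega\partial_\phi)$-energy flux through the future and past horizon.

\begin{theo}[Energy Flux Bounds up to Extremality]\label{scatter}
For $|a|\leq M$,
\begin{align*}
E_{\mathcal I^+}^{1/2}&\leq\sqrt{6/5}\;E_{\mathcal I^-}^{1/2}+64\sqrt{M/\eps}\;E_{\mathcal H^-}^{1/2},\\
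E_{\mathcal H^+}^{1/2}&\leq 64\,E_{\mathcal I^-}^{1/2}+\sqrt{6/5}\;E_{\mathcal H^-}^{1/2}.
\end{align*}
When $|a|=M$, the first line is asserted only for $B_-=0$, with the last term omitted. The order $\eps^{-1/2}$ is optimal as $|a|\to M$. For $|a|=M$ and $A_-=0$, the ratio $E_{\mathcal I^+}/E_{\mathcal H^-}$ is unbounded.
\end{theo}
For $|a|<M$, the map $(A_-,B_-)\mapsto(A_+,B_+)$ represents the physical space scattering operator \cite{DRS2}. For $|a|=M$ we make the statement only in Fourier space.

\subsection{Superradiance and the Potential Barrier}
To a solution of \eqref{radial} we attach the two currents
\[P[R]:=\re(\overline R\dot R),\qquad J[R]:=\im(\overline R\dot R).\]
The current $J$ is constant, while
\begin{equation}\label{Pdot}
\dot P=|\dot R|^2-U|R|^2.
\end{equation}
Conservation of $J$ gives $|W|^2\geq4\omega\omega_0$, which is useless for superradiant frequencies. For these frequencies, however, $K$ has a zero in $(r_+,\infty)$, and around it lies an interval $(r_1,r_2)$ on which $U<0$. This is a form of the fact, central to \cite{DRS1}, that superradiant frequencies are not trapped.

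We will show that $P[\Rh](r_1)\geq0$ and $P[\Ro](r_2)\leq0$. By \eqref{Pdot}, $P$ increases across the barrier, so the two solutions cannot be proportional. The amount by which it increases gives the lower bound for $|W|$.

The closest earlier argument is Hintz's proof of mode stability on sub-extremal Kerr--de Sitter \cite{Hi}. The strategy of avoiding Whiting's transformation by finding the sign of $P$ from both ends appears there: he obtains opposite signs at the zero of $K$ and concludes that there is no mode. We use different arguments to obtain the signs at the two turning points, for all $|a|\leq M$, so that the whole barrier contributes to the estimate. Monotonicity of the modulus of an oscillatory solution is a classical topic \cite{Ha}. In section \ref{secReal} we also use Sonin's monotonicity argument \cite[\S7.31]{Sz}.

\section{The Wronskian Estimate and the Bound on Superradiance}\label{secMain}
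In this section we state five propositions and deduce Theorems \ref{main} and \ref{super} from them.

The quantity $|W|$ is unchanged under $(\omega,m)\mapsto(-\omega,-m)$ and under $(a,m)\mapsto(-a,-m)$, and our statements are invariant under scaling. From now on we therefore assume
\[M=1,\qquad 0\leq a\leq1,\qquad\omega>0.\]
A triple is then superradiant exactly when $K_+<0$, which forces $a>0$ and $m\geq1$.

Definition \ref{jost} gives $J[\Ro]=\omega$ and $J[\Rh]=-\omega_0$. For any two solutions, with currents $P_i$ and $J_i$, expanding the square gives
\begin{equation}\label{square}
|[R_1,R_2]|^2=|\dot R_1|^2|R_2|^2+|\dot R_2|^2|R_1|^2-2P_1P_2-2J_1J_2.
\end{equation}
With $\widetilde W:=[\Ro,\overline{\Rh}]$, it follows that
\begin{equation}\label{flux}
|W|^2-|\widetilde W|^2=4\omega\omega_0.
\end{equation}

\begin{lemm}\label{basic}
Let $R$ solve \eqref{radial}. At any point where $P[\Ro]\leq0\leq P[R]$,
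\[|[\Ro,R]|^2\geq2\omega\Big(\sqrt{P[R]^2+J[R]^2}-J[R]\Big).\]
\end{lemm}
\begin{proof}
Every solution satisfies $|R||\dot R|=\sqrt{P^2+J^2}$, and in particular $|\Ro||\dot R_{\mathrm{out}}|\geq\omega$. Apply the inequality of arithmetic and geometric means to the first two terms of \eqref{square}.
\end{proof}

\begin{lemm}\label{shape}
Suppose that $\omega_0\neq0$ and that $U$ is negative somewhere in $(r_+,\infty)$. Then $\{r>r_+:U<0\}$ is an interval $(r_1,r_2)$ with $r_+<r_1<r_2<\infty$, and $(K^2/\Delta)'(r_2)\geq0$. On $[r_+,r_1]$, the function $U$ increases on an initial interval, which may be empty, and then decreases.
\end{lemm}
\begin{proof}
Since $U'''=24\omega^2r>0$, the set $\{r>r_+:U'<0\}$ is an interval. Also $U(r_+)=K_+^2>0$ and $U\to\infty$. Finally, $(K^2/\Delta)'=U'/\Delta$ at a zero of $U$.
\end{proof}
For a superradiant triple, $U=-L\Delta<0$ at the zero of $K$, so the lemma applies. The next two propositions are proved in section \ref{secSign}.

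\begin{prop}\label{horSign}
For a superradiant triple, $P[\Rh]\geq0$ on $(r_+,r_1]$.
\end{prop}
\begin{prop}\label{outSign}
For any allowed triple, $P[\Ro]\leq0$ at every $r>r_+$ where $(K^2/\Delta)'\geq0$.
\end{prop}
In section \ref{secBarrier} we estimate the barrier integral. Put
\[\gamma:=\tfrac\pi2(2-\sqrt3)=0.4208\ldots\]
\begin{prop}\label{action}
For a superradiant triple, $\act\geq\gamma l+1.13$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{super}]
Let $P=P[\Rh]$ and $J=J[\Rh]=|\omega_0|$. On $(r_1,r_2)$, \eqref{Pdot} gives
\[\dot P\geq2\sqrt{-U}\,|\Rh||\dot R_{\mathrm{hor}}|=2\sqrt{-U}\sqrt{P^2+J^2}.\]
Thus $\operatorname{arsinh}(P/J)$ increases by at least $2\act$ across the barrier. By proposition \ref{horSign}, $P(r_2)\geq J\sinh2\act$. Proposition \ref{outSign} allows us to apply lemma \ref{basic} at $r_2$, and we obtain
\[|W|^2\geq2\omega J(\cosh2\act-1)=4\omega|\omega_0|\sinh^2\act.\]
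This is the first inequality. Proposition \ref{action} gives $\act\geq1.55+\gamma(l-1)$, so that $\sinh\act\geq e^{\gamma(l-1)}\sinh1.55$. The second inequality follows since $\sinh^21.55>5$.
\end{proof}

Together with \eqref{flux}, Theorem \ref{super} shows that every allowed triple satisfies
\begin{equation}\label{firstBounds}
|W|^2\geq4\omega|\omega_0|,\qquad|\widetilde W|^2\leq\tfrac65|W|^2.
\end{equation}
The first bound degenerates when $\omega$ or $\omega_0$ is small. For those frequencies we use the following two propositions, proved in section \ref{secReal}.

\begin{prop}\label{wide}
Suppose that $\omega_0\neq0$ and $U(r_*)<0$ for some $r_*>r_+$. Let $U_*:=\max_{[r_+,r_*]}U$. Then
\[|W|^2\geq\frac56\,\frac{\omega}{r_+}\,\frac{K_+^2}{U_*}\int_{r_+}^\infty\Big(L-\frac{K^2}\Delta\Big)_+dr.\]
\end{prop}
\begin{prop}\label{swave}
If $l=0$, then $|W|^2\geq2/729$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
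For $a<1$, $|W|$ is continuous in $\omega>0$, so we may assume $\omega_0\neq0$. If $l=0$, then $\omega_0=\omega$, and \eqref{firstBounds} and proposition \ref{swave} give
\[(\omega+1)(\omega+\kappa)\leq2\omega^2+2\leq730|W|^2.\]

Let $l\geq1$ and $n:=\sqrt{l(l+1)}$. Then $n\geq\sqrt2$, $|m|\leq n$ and $l+1\leq\sqrt2n$. It suffices to show that $|W|^2\geq10^{-3}N$, where
\[N:=(\omega+\sqrt2n)(|\omega_0|+\sqrt2n\kappa).\]
Write $x:=r-r_+$. We will use
\[K=K_++\omega x(x+2r_+),\qquad\Delta=x(x+2\eps),\qquad\sqrt L\geq n-\omega,\]
where the last inequality comes from lemma \ref{eigen}(1).

\emph{Case 1: $\omega\geq n/32$ and $|\omega_0|\geq n\kappa/32$.} By \eqref{firstBounds},
\[N\leq(1+32\sqrt2)^2\omega|\omega_0|\leq540|W|^2.\]

\emph{Case 2: $\omega\leq n/32$.} Here $L\geq(31n/32)^2$ and $|K_+|\leq4\omega+|m|\leq9n/8$. Put $x_*:=n/(2\omega)-4$. For $0\leq x\leq x_*$ we have $|K|\leq|K_+|+nx/2$, and hence
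\[U\leq(|K_+|+nx/2)^2-Lx^2\leq\frac{L}{L-n^2/4}K_+^2\leq1.37K_+^2.\]
The interval $4\leq x\leq x_*$ has length at least $n/(4\omega)$, and on it
\[L-K^2/\Delta\geq\big((31/32)^2-(25/32)^2\big)n^2\geq0.328n^2.\]
Proposition \ref{wide} gives $|W|^2\geq n^3/(21r_+)$. On the other hand,
\[N\leq1.45n\cdot\frac{(9/8+\sqrt2)n}{2r_+}\leq\frac{2n^2}{r_+}\leq42|W|^2.\]

\emph{Case 3: $\omega\geq n/32$ and $|\omega_0|\leq n\kappa/32$.} Here $\eps>0$ and $|K_+|\leq n\eps/32$. Thus $2r_+\omega=K_++am\leq n(a+\eps/32)$, which gives $\omega\leq n/2$ and $L\geq n^2/4$. Let $0\leq x\leq\eps/3$. Since $a^2+\eps^2=1$,
\[\omega(x+2r_+)\leq n\big(a+\tfrac{19}{96}\eps\big)\leq1.02n.\]
Therefore $|K|\leq|K_+|+1.02nx$. Using $\Delta\geq2\eps x$, we find
\[U-K_+^2\leq n^2\eps x\big(1.02(\tfrac1{16}+0.34)-\tfrac12\big)\leq0\]
and
\[\frac{K^2}{\Delta}\leq n^2h(x/\eps),\qquad h(y):=\frac{(1/32+1.02y)^2}{2y}.\]
The function $h$ is convex, with $h(1/32)<0.064$ and $h(1/3)<0.207$. Hence
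\[\int_{\eps/32}^{\eps/3}\Big(L-\frac{K^2}\Delta\Big)dx\geq n^2\eps\cdot\frac{29}{96}\Big(\frac14-\frac{0.064+0.207}2\Big)\geq\frac{n^2\eps}{30}.\]
Proposition \ref{wide} gives $|W|^2\geq\omega\kappa n^2/18\geq0.078\,\omega\kappa n$. On the other hand,
\[N\leq(1+32\sqrt2)(\tfrac1{32}+\sqrt2)\,\omega\kappa n\leq67\,\omega\kappa n\leq860|W|^2.\qedhere\]
\end{proof}

\section{Proof of the Energy Flux Bounds}
\begin{proof}[Proof of Theorem \ref{scatter}]
Take the Wronskian of \eqref{amplitudes} with $\Rh$, and then with $\Ro$. Since $[R,\overline R]=2iJ[R]$, this gives
\begin{align*}
|W||A_+|&\leq|\widetilde W||A_-|+2|\omega_0||B_-|,\\
|W||B_+|&\leq2\omega|A_-|+|\widetilde W||B_-|.
\end{align*}
Multiply the first line by $\omega/|W|$ and the second by $|\omega_0|/|W|$. By \eqref{firstBounds}, $|\widetilde W/W|\leq\sqrt{6/5}$. Moreover
\[|\omega_0|\leq\omega+l,\qquad\omega\leq|\omega_0|+l\Omega\leq\eps^{-1}(|\omega_0|+l\kappa),\]
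the latter for $\eps>0$. Theorem \ref{main} therefore yields
\[\frac{4\omega_0^2}{|W|^2}\leq4000,\qquad\frac{4\omega^2}{|W|^2}\leq\frac{4000}\eps.\]
Both flux bounds follow from the triangle inequality in $L^2$.

If $A_-=0$, then $\omega^2|A_+|^2=4\omega^2|W|^{-2}\,\omega_0^2|B_-|^2$. Concentrate $B_-$ on $l=m=2$ and near $\omega_0=0$. By Theorem \ref{sharp}(1), for $a$ close to $1$ the factor $4\omega^2|W|^{-2}$ is then at least a constant times $(|\omega_0|+\kappa)^{-1}$. This proves the last two assertions.
\end{proof}

\section{The Sign of the Current $P$}\label{secSign}
\subsection{The Solution Regular at the Horizon}
\begin{proof}[Proof of proposition \ref{horSign}]
On $(r_+,r_1)$ we have $K<0$, $K'=2\omega r>0$ and $U>0$. Thus $|K|$ and $U$ are decreasing there. Define
\[k:=\Delta\frac{d}{dr}U^{-1/2}=\Delta\left(\frac{K'}{U}\Big(1-\frac{L\Delta}{K^2}\Big)^{-1/2}+\frac{L\Delta'}{2U^{3/2}}\right).\]
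Each of $\Delta$, $\Delta'$, $K'$, $U^{-1}$ and $\Delta/K^2$ is positive and increasing. Hence $k$ is positive and increasing, and $k/\Delta$ has a positive limit at $r_+$.

Let $R=\Rh$ and $X:=\dot R-i\sqrt U R$. Then
\[U^{-1/2}|X|^2=U^{-1/2}|\dot R|^2+U^{1/2}|R|^2-2J.\]
Using \eqref{radial} and \eqref{Pdot}, we find
\[\Delta\frac d{dr}\big(U^{-1/2}|X|^2\big)=k\big(|\dot R|^2-U|R|^2\big)=k\dot P.\]
Consequently the current $Q:=P-k^{-1}U^{-1/2}|X|^2$ satisfies
\[\dot Q=\dot k\,k^{-2}U^{-1/2}|X|^2\geq0.\]
As $r\to r_+$, we have $\dot R+iKR=e^{-i\Theta}\Delta f'=O(\Delta)$ and $\sqrt U=-K+O(\Delta)$. Thus $P$ and $X$ are $O(\Delta)$, and $Q\to0$. We conclude that $P\geq Q\geq0$ on $(r_+,r_1)$, and $P(r_1)\geq0$ by continuity.
\end{proof}

\subsection{The Outgoing Solution}
Here we leave the real axis.
\begin{lemm}\label{vertical}
For $r>r_+$ and $y>0$,
\[\frac1y\im\frac{K^2}{\Delta}(r+iy)\geq\frac{(r-r_-)^2}{(r-r_-)^2+y^2}\Big(\frac{K^2}\Delta\Big)'(r).\]
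\end{lemm}
\begin{proof}
Both sides are continuous in $a$, so we may assume $a<1$. Partial fractions give
\[\frac{K^2}\Delta=\omega^2(r^2+2r)+b_0+\frac{b_+}{r-r_+}-\frac{b_-}{r-r_-},\qquad b_\pm=\frac{K(r_\pm)^2}{2\eps}\geq0,\]
with $b_0$ real. Put $\delta_\pm:=(r-r_\pm)^2/((r-r_\pm)^2+y^2)$, so that $\delta_+\leq\delta_-\leq1$. The left hand side of the lemma equals
\[2\omega^2(r+1)-\frac{b_+\delta_+}{(r-r_+)^2}+\frac{b_-\delta_-}{(r-r_-)^2}.\]
Comparing term by term, this is at least $\delta_-(K^2/\Delta)'(r)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{outSign}]
The function $R=\Ro$ extends holomorphically to $\re r>r_+$. Since $\omega>0$, both $R$ and $R'$ decay exponentially along the ray $r+iy$, $y\geq0$ (appendix \ref{appODE}). On this ray $\partial_yR=iR'$, and $(\Delta R')'=(L-K^2/\Delta)R$. Hence
\[\partial_y\big(\Delta R'\overline R\big)=-i\Big(\frac{K^2}\Delta-L\Big)|R|^2-i\Delta|R'|^2.\]
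Taking real parts and integrating, we obtain
\[-P[R](r)=\int_0^\infty\Big(\im\Big(\frac{K^2}\Delta\Big)|R|^2+\im(\Delta)\,|R'|^2\Big)dy.\]
The first term is non-negative by lemma \ref{vertical}. So is the second, since $\im\Delta(r+iy)=2(r-1)y$.
\end{proof}

\section{The Barrier Integral}\label{secBarrier}
Throughout this section the triple is superradiant. Let $r_K>r_+$ be the zero of $K$, so that $K=\omega(r^2-r_K^2)$.

\subsection{A Rearrangement}
For $\xi\geq0$ we write
\[z:=\tanh(\xi/2),\qquad s:=\sinh^2(\xi/2)=\frac{z^2}{1-z^2}.\]
\begin{lemm}\label{rearrange}
The function $q(\xi):=4\omega^2s\,(r_K^2-z^2+\eps^2s)$ is increasing, and for any value of $L>0$,
\[\act=\int_0^\infty\sqrt{(L-q(\xi))_+}\,d\xi.\]
\end{lemm}
\begin{proof}
Let $p:=K/\sqrt\Delta$. We have
\[\Delta^{3/2}p'=\omega\big(2r\Delta-(r^2-r_K^2)(r-1)\big)>0,\]
because $r^2-r_K^2<2r(r-r_+)$ and $0<r-1\leq r-r_-$. So $p$ increases from $-\infty$ to $\infty$. Define $\tau$ by $r-1=\eps\cosh\tau$, $\tau>0$, if $\eps>0$, and by $r-1=e^\tau$ if $\eps=0$. Then $d\tau=dr/\sqrt\Delta$ and $\act=\int\sqrt{(L-p^2)_+}\,d\tau$.

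Fix a level $q>0$, and let $\xi$ be the $\tau$-length of $\{p^2\leq q\}$. This length increases continuously from $0$ to $\infty$ with $q$. It suffices to show that $q$ and $\xi$ are related by the stated formula.

Let $p=-\sqrt q$ at $r_a$ and $p=\sqrt q$ at $r_b$, and put
\[\sigma:=r_a+r_b,\qquad d:=r_b-r_a,\qquad e_\pm:=\sqrt{\Delta(r_b)}\pm\sqrt{\Delta(r_a)}.\]
The addition formulas give $d=ze_+$. Since $e_+e_-=d(\sigma-2)$, we also have $e_-=z(\sigma-2)$. Substituting these into the identity $e_+^2+e_-^2=(\sigma-2)^2+d^2-4\eps^2$ gives
\[d^2=z^2(\sigma-2)^2-4\eps^2s.\]
Next, $K(r_b)-K(r_a)=\sqrt q\,e_+$ reads $\sqrt q=\omega\sigma z$. The relation $K(r_b)+K(r_a)=\sqrt q\,e_-$ then reads
\[\sigma^2+d^2-4r_K^2=2z^2\sigma(\sigma-2).\]
Eliminating $d^2$, we get $\sigma^2(1-z^2)=4(r_K^2-z^2+\eps^2s)$. Inserting this in $q=\omega^2\sigma^2z^2$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{action}}
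Set
\[\vartheta:=a^2/r_K^2\in(0,1),\qquad D:=m-a\omega,\qquad j:=l-m.\]
From $K(r_K)=0$ we get $m=D(1+\vartheta)$, $a\omega=D\vartheta$ and $\omega^2r_K^2=D^2\vartheta$. In particular $a\omega<m/2$. Lemma \ref{eigen}(2) gives
\begin{equation}\label{Llower}
L\geq D^2+(2j+1)D\sqrt{1+2\vartheta}+j(j+1)\geq\frac{l^2}4+\frac{\sqrt3}2\,l,
\end{equation}
where the second step uses $D\geq m/2$ and $D\sqrt{1+2\vartheta}=\sqrt{m^2-a^2\omega^2}\geq\sqrt3m/2$.

To bound $q$, note that $r_+<r_K$ implies
\[\eps=\frac{r_+^2-a^2}{2r_+}\leq\frac{r_K^2-a^2}{2r_K}=\frac{r_K(1-\vartheta)}2.\]
Using $1=a^2+\eps^2$, we find
\[r_K^2-z^2+\eps^2s=r_K^2-a^2z^2+\frac{\eps^2s^2}{1+s}\leq\frac{r_K^2}{1+s}\Big(1+\frac{(1-\vartheta)s}2\Big)^2.\]
Consequently,
\begin{equation}\label{qupper}
q\leq D^2\vartheta(3-\vartheta)^2z^2\leq4D^2z^2\qquad\text{for }s\leq1,\text{ that is, for }z^2\leq\tfrac12.
\end{equation}
We will also use the elementary integral
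\begin{equation}\label{integral}
\int_0^\infty\sqrt{(A-B^2z^2)_+}\,d\xi=\pi\big(B-\sqrt{B^2-A}\big),\qquad0\leq A\leq B^2,\quad B>0.
\end{equation}

\emph{Case 1: $L\leq2D^2$.} By \eqref{Llower}, this forces $D\geq1$. The function $L-4D^2z^2$ is positive only where $z^2<\frac12$. So \eqref{qupper}, \eqref{integral} and the concavity of the square root give
\[\act\geq\pi\big(2D-\sqrt{4D^2-L}\big)\geq2\gamma D+\frac{\pi(L-D^2)}{2\sqrt3D}.\]
Now $2D=m+D(1-\vartheta)\geq m+1-\vartheta$ and $\pi/(2\sqrt3)>0.9$. With \eqref{Llower} we obtain
\[\act\geq\gamma m+1.8j+\gamma(1-\vartheta)+0.9\sqrt{1+2\vartheta}.\]
The sum of the last two terms is concave in $\vartheta$ and exceeds $1.3$ at $\vartheta=0$ and at $\vartheta=1$. Hence $\act\geq\gamma l+1.3$.

\emph{Case 2: $L\geq2D^2$ and $l\geq2$.} Here $L-q\geq L(1-2z^2)$ for $z^2\leq\frac12$, so
\[\act\geq\pi(\sqrt2-1)\sqrt L\geq1.3\sqrt L.\]
For $l\geq2$, the right hand side of \eqref{Llower} exceeds $(0.324\,l+0.87)^2$. Hence $\act\geq0.4212\,l+1.131\geq\gamma l+1.13$.

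\emph{Case 3: $l=1$.} Here $D=(1+\vartheta)^{-1}$ and $L\geq1.116$. With $v=\sqrt\vartheta$,
\[1.2(1+v^2)-v(3-v^2)\geq(v-0.68)^2(v+2.56)\geq0.\]
So \eqref{qupper} gives $q\leq1.44z^2$ for $z^2\leq\frac12$, that is, for $\xi\leq\xi_1:=2\log(1+\sqrt2)$. By concavity in $z^2$, on this interval
\[\sqrt{L-q}\geq\sqrt{1.116}\,(1-2z^2)+\sqrt{0.396}\cdot2z^2.\]
Since $\int_0^{\xi_1}z^2\,d\xi=\xi_1-\sqrt2$, we conclude that
\[\act\geq1.056\cdot1.065+0.629\cdot0.697>1.56>\gamma+1.13.\]
This proves the proposition.\qed

\section{Some Estimates for Real Solutions}\label{secReal}
Suppose that $v_{yy}+\mathcal Vv=0$ in some variable $y$, with $\mathcal V>0$, and let $E:=|v_y|^2+\mathcal V|v|^2$. Then
\begin{equation}\label{sonin}
E_y=\mathcal V_y|v|^2,\qquad(E/\mathcal V)_y=-\mathcal V_y\mathcal V^{-2}|v_y|^2,\qquad|E_y|\leq|(\log\mathcal V)_y|\,E.
\end{equation}
Thus $E$ increases where $\mathcal V$ increases, and $E/\mathcal V$ increases where $\mathcal V$ decreases.

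We apply this to the real solutions $\varphi:=\re(e^{i\chi}\Rh)$, $\chi\in\mathbb R$. For every $\chi$, definition \ref{jost} gives
\begin{equation}\label{initial}
\dot\varphi^2+U\varphi^2\to\frac{K_+^2}{2r_+}\qquad\text{as }r\to r_+,
\end{equation}
and the triangle inequality gives
\begin{equation}\label{realW}
|[\Ro,\varphi]|\leq\tfrac12\big(|W|+|\widetilde W|\big).
\end{equation}
At any one given point, we may choose $\chi$ so that $\dot\varphi=0$ and $\varphi\geq0$.

\subsection{Proof of Proposition \ref{wide}}
Let $(r_1,r_2)\ni r_*$ be as in lemma \ref{shape}, and choose $\chi$ so that $\dot\varphi(r_1)=0$ and $\varphi(r_1)\geq0$. Let $E=\dot\varphi^2+U\varphi^2$.

By \eqref{sonin} and \eqref{initial}, we have $E/U\geq K_+^2/(2r_+U_*)$ at the maximum of $U$ on $[r_+,r_1]$. From there to $r_1$, the quotient $E/U$ increases. Just to the left of $r_1$, the equation and the monotonicity of $U$ give $\dot\varphi=O((r_1-r)U)$, so $\dot\varphi^2/U\to0$. Therefore
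\[\varphi(r_1)^2\geq\frac{K_+^2}{2r_+U_*}.\]
On $(r_1,r_2)$ we have $(\dot\varphi)'=(L-K^2/\Delta)\varphi$ with a positive coefficient. Hence $\varphi$ is increasing there, and
\[P[\varphi](r_2)\geq\varphi(r_1)^2\int_{r_1}^{r_2}\Big(L-\frac{K^2}\Delta\Big)dr.\]
Since $J[\varphi]=0$, proposition \ref{outSign} and lemma \ref{basic} give $|[\Ro,\varphi]|^2\geq2\omega P[\varphi](r_2)$. By \eqref{realW} and \eqref{firstBounds}, the left hand side is at most $\frac65|W|^2$.\qed

\subsection{Proof of Proposition \ref{swave}}
Here $K=\omega(r^2+a^2)$, and $0\leq L\leq a^2\omega^2$ by lemma \ref{eigen}(3). Since $\Delta\leq r^2$, we have
\begin{equation}\label{swaveU}
U\geq\omega^2r^2(r^2+a^2),\qquad0<U'\leq4\omega^2r(r^2+a^2).
\end{equation}
Choose $\chi$ so that $\dot\varphi(3)=0$. By \eqref{sonin} and \eqref{initial},
\[U(3)\varphi(3)^2\geq2r_+\omega^2.\]

Now change variables to $y:=\big(\int_r^\infty\Delta^{-1}dr\big)^{-1}$ and $v:=y\varphi$. Since $\dot y=y^2$,
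\[v_y=\varphi+\dot\varphi/y,\qquad v_{yy}+\mathcal Vv=0,\qquad\mathcal V:=U/y^4.\]
We have $y\geq\sqrt\Delta$, because $-(\Delta^{-1/2})'=(r-1)\Delta^{-3/2}\geq\Delta^{-1}$. With \eqref{swaveU}, this gives
\[(\log\mathcal V)'=\frac{U'}U-\frac{4y}\Delta\leq\frac4r-\frac4{\sqrt\Delta}\leq0.\]
So $\mathcal V$ decreases to its limit $\omega^2$, and $v^2+v_y^2/\mathcal V$ is increasing.

Write $\varphi=2\re(\beta\Ro)$. The limit of $v^2+v_y^2/\mathcal V$ at infinity is $4|\beta|^2=\omega^{-2}|[\Ro,\varphi]|^2$. By \eqref{flux} and \eqref{realW}, this is at most $\omega^{-2}|W|^2$. Evaluating at $r=3$, where $v_y=\varphi$, and using $U\leq K^2$, we get
\[|W|^2\geq\frac{\omega^2\varphi(3)^2\Delta(3)^2}{U(3)}\geq\frac{2r_+\omega^4\Delta(3)^2}{U(3)^2}\geq2\Big(\frac{3+a^2}{(9+a^2)^2}\Big)^2\geq\frac2{729}.\]
This proves the proposition.\qed

\section{Proof of Sharpness}
We will repeatedly use the last inequality of \eqref{sonin}: on an interval where $\log\mathcal V$ has bounded variation, $E$ changes by a bounded factor. Near infinity we apply it to $v=\sqrt\Delta\,\Ro$, which satisfies
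\begin{equation}\label{normalForm}
v''+\frac{U+\eps^2}{\Delta^2}\,v=0
\end{equation}
and has $E\to2\omega^2$ as $r\to\infty$.

\subsection{The Extremal Threshold}
\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $x=r-r_+$ and $d:=\eps+|K_+|=2r_+(\kappa+|\omega_0|)$. Then $d\to0$ as $(a,\omega)\to(1,1)$, and we must show that $|W|^2=O(d)$. Lemma \ref{eigen}(3) gives $L\leq3+o(1)$.

We first claim that, for each fixed $b\geq1$,
\begin{equation}\label{claim}
|\Rh|+d\,|\Rh'|=O(1)\qquad\text{at }x=bd.
\end{equation}
Suppose that $\eps\geq d/2$. The function $f$ of definition \ref{jost} satisfies
\[(e^{-2i\Theta}\Delta f')'=e^{-2i\Theta}(L+iK')f.\]
Since $\Delta\geq2\eps x$, this gives $|f'(r)|\lesssim d^{-1}\sup_{[r_+,r]}|f|$. Gronwall's inequality bounds $f$ and $d\,f'$ for $x\leq bd$. As $K/\Delta=O(d^{-1})$ at $x=bd$, the claim follows.

Suppose instead that $|K_+|\geq d/2$. Then $U(r_+)\geq d^2/4$, and $U'=O(d)$ for $x\leq d$. For a small fixed $\eta>0$, the variation of $\log U$ on $x\leq\eta d$ is therefore bounded. By \eqref{sonin}, $(\Rh,\dot R_{\mathrm{hor}}/d)$ is bounded at $x=\eta d$. On $\eta\leq x/d\leq b$, this pair solves a linear system in the variable $x/d$ with bounded coefficients. This proves \eqref{claim}.

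Next consider $bd\leq x\leq1$. With $d\tau=dr/\sqrt\Delta$ and $p=K/\sqrt\Delta$, the function $v:=\Delta^{1/4}\Rh$ satisfies
\[v_{\tau\tau}+\mathcal Vv=0,\qquad\mathcal V:=p^2-L-\frac14+\frac{\eps^2}{4\Delta}.\]
On this interval $p=\omega(x+2r_+)+O(d/x)$ and $p'=O(1+d/x^2)$, uniformly in $b$. Also $(2r_+\omega)^2\to4$. If $b$ is fixed large enough and $d$ is small, it follows that $\mathcal V\geq\frac12$, and that $\mathcal V$ and its total variation are uniformly bounded.

By \eqref{claim}, $|v_\tau|^2+\mathcal V|v|^2=O(d)$ at $x=bd$, and so the same holds at $x=1$. Thus $\Rh$ and $\Rh'$ are $O(\sqrt d)$ at $x=1$. At that point $\Ro$ and $\Ro'$ are bounded, by \eqref{normalForm}. Hence $|W|^2=O(d)$. The last assertion of (1) follows by taking $\omega=2\Omega$ and comparing with Theorem \ref{main}.
\end{proof}

\subsection{The Exponential Rate}
\begin{proof}[Proof of Theorem \ref{sharp}(2)]
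The upper bound is Theorem \ref{super}. For the lower bound, fix $0<a<1$ and $0<w<\Omega$, and let $l=m\to\infty$ with $\omega=mw$. By lemma \ref{eigen}, $L=m^2(1-aw)^2+O(m)$. Hence
\[U=m^2U_0+O(m)\Delta,\qquad U_0:=\big((r^2+a^2)w-a\big)^2-(1-aw)^2\Delta,\]
where the factor $O(m)$ is independent of $r$. Let $\act_0$ be the barrier integral of $U_0$. Choose $r_+<r_a<r_b$ with $U_0>0$ on $[r_+,r_a]$ and on $[r_b,\infty)$. By \eqref{sonin} and \eqref{normalForm}, the quantity $|\dot R|^2+m^2|R|^2$ is $O(m^2)$ for $R=\Rh$ at $r_a$, and for $R=\Ro$ at $r_b$.

Fix $\eta>0$. On $[r_a,r_b]$, let $H:=m\sqrt{|U_0|+\eta^2}$ and $E:=|\dot R_{\mathrm{hor}}|^2+H^2|\Rh|^2$. Then, almost everywhere,
\[\frac{\dot E}E\leq\frac{|H^2-U|+2|\dot H|}H\leq2m\sqrt{(-U_0)_+}+m\eta+C_\eta.\]
Integrating gives $|W|^2\leq C_\eta m^2\exp(2m\act_0+C\eta m)$, with $C$ independent of $\eta$. By \eqref{Zdef}, and since $\eta$ is arbitrary,
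\[\liminf_{l\to\infty}l^{-1}\log Z_l\geq-2\act_0.\]
Finally, compute $\act_0$ by lemma \ref{rearrange}, with $(w,1,(1-aw)^2)$ in place of $(\omega,m,L)$, and let $a\to1$ and $w\to\frac12$. Then $r_K\to1$, the increasing functions $q$ converge pointwise to $z^2$, and $(1-aw)^2\to\frac14$. By dominated convergence and \eqref{integral}, $\act_0\to\pi(1-\sqrt3/2)=\gamma$.
\end{proof}

\appendix
\section{Standard Facts About the Radial ODE}\label{appODE}
We use the following facts from \cite[Chapters 5 and 7]{Ol}. The substitution $R=e^{-i\Theta}f$ turns \eqref{radial} into
\[(\Delta f')'-2iKf'-(L+iK')f=0.\]
If $\eps>0$, then $r_+$ is a regular singular point with exponents $0$ and $iK_+/\eps$. There is a unique smooth solution with given $f(r_+)$. It is a convergent power series and depends continuously on $\omega$, also at $K_+=0$. If $\eps=0$ and $K_+\neq0$, then $r_+$ is an irregular singular point of rank one. The equation has a formal power series solution, unique up to a factor. There is a unique true solution with this asymptotic expansion as $r\downarrow r_+$. The expansion may be differentiated, so this solution is smooth on $[r_+,\infty)$.

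For $\omega>0$, infinity is an irregular singular point of rank one. The solution $\Ro$ is holomorphic in $\re r>r_+$ and, up to its constant phase, depends continuously on the parameters. It has an expansion
\[\Ro\sim e^{i\omega r}r^{2iM\omega-1}\sum_{k\geq0}c_kr^{-k},\qquad|c_0|=1,\]
which holds uniformly in $0\leq\arg r\leq\pi/2$ and may be differentiated there.

\section{The Angular Eigenvalues}
\begin{lemm}\label{eigen}
Let $c=a\omega$ and $j=l-|m|$.
\begin{enumerate}
\item $\sqrt L\geq\sqrt{l(l+1)}-|c|$.
\item If $0<c<m$, then $L\geq(m-c)^2+(2j+1)\sqrt{m^2-c^2}+j(j+1)$.
\item If $l=m\geq0$, then $L\leq(m-c)^2+m$.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{angular}, $L$ is the $(j+1)$-st min-max value in $L^2(\sin\theta\,d\theta)$ of
\[F_c[S]:=\int_0^\pi\Big(|S_\theta|^2+\Big(\frac m{\sin\theta}-c\sin\theta\Big)^2|S|^2\Big)\sin\theta\,d\theta.\]
The triangle inequality gives $\sqrt{F_c[S]}\geq\sqrt{F_0[S]}-|c|\,\|S\|$, which proves (1).

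For (2), put $\mu:=\sqrt{m^2-c^2}>0$. Then
\[\Big(\frac m{\sin\theta}-c\sin\theta\Big)^2=(m-c)^2+(m^2-c^2\sin^2\theta)\cot^2\theta\geq(m-c)^2-\mu^2+\frac{\mu^2}{\sin^2\theta}.\]
The form with potential $\mu^2/\sin^2\theta$ has the same domain as $F_c$. Its eigenvalues are $(\mu+j)(\mu+j+1)$, with the Gegenbauer eigenfunctions $\sin^\mu\theta\,C_j^{(\mu+1/2)}(\cos\theta)$. The min-max principle gives (2).

For (3), test with $S=\sin^m\theta$, for which $F_c[S]\leq(m(m+1)-2mc+c^2)\|S\|^2$.
\end{proof}

\end{document}
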